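# A zero–one law for additive energies, and hypercontractivity of general Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Defant, Marceca, Schoolmann and Sevilla-Peris proved that a frequency with $\log\log n=o(\lambda_n)$ is hypercontractive if and only if its subsets have almost *minimal* additive energies. We show that, when $L(\lambda)<\infty$, it suffices that the energies are not almost *maximal*: the exponent $k$ may be replaced by $(2-\varepsilon)k$. We also show that their growth condition is exactly optimal for each fixed $k$.

## 1. Introduction

For a finitely supported function $g$ on a discrete abelian group, $\hat g$ denotes its Fourier transform on the dual group, which carries Haar probability measure. The $k$-th energy of a finite set $B$ is
$$E_k(B)=\#\{x\in B^{2k}:x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}\}=\|\widehat{1_B}\|_{2k}^{2k}.$$
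It lies between $|B|^k$ and $|B|^{2k}$. For finite $A$ and $0<\delta\le\frac12$ put
$$\Lambda_q(A)=\sup_{\operatorname{supp}g\subset A}\frac{\|\hat g\|_q}{\|g\|_2},\qquad K_{k,\delta}(A)=\max_{\emptyset\ne B\subset A}\frac{E_k(B)^{1/2k}}{|B|^{1-\delta}},\qquad K_k=K_{k,1/2}.$$
All three equal $1$ on the empty set.

A *frequency* is a sequence $0\le\lambda_1<\lambda_2<\dots\to\infty$. Write
$$\lambda[j]=\lambda\cap[j,j+1),\qquad L(\lambda)=\limsup\frac{\log n}{\lambda_n},\qquad \gamma(\lambda)=\limsup\frac{\log\log n}{\lambda_n}.$$
Let $\mathcal H_p(\lambda)$ be the Hardy spaces of series $\sum a_ne^{-\lambda_ns}$, and let $\tau_\sigma$ multiply $a_n$ by $e^{-\lambda_n\sigma}$. The frequency is *hypercontractive* if $\tau_\sigma:\mathcal H_p(\lambda)\to\mathcal H_q(\lambda)$ is bounded for all $\sigma>0$ and $1\le p<q<\infty$. Let $T_q(\lambda)$ be the infimum of the $\sigma>0$ for which $\tau_\sigma:\mathcal H_2(\lambda)\to\mathcal H_q(\lambda)$ is bounded. Put
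$$T(\lambda)=\sup_{2\le q<\infty}T_q(\lambda),\qquad e_{k,\delta}(\lambda)=\limsup_{j\to\infty}\tfrac1j\log K_{k,\delta}(\lambda[j]).$$
The vanishing of $e_{k,\delta}(\lambda)$ for all $k$ is the following condition.

> $(\mathrm E_\delta)$ For every $k$, $\ E_k(B)\le e^{o(j)}|B|^{2k(1-\delta)}$ uniformly in $B\subset\lambda[j]$.

### Known results

Bayart [2] gave a sufficient condition for $T_{2k}=0$, and the first non-hypercontractive frequencies, built from arithmetic progressions. The best results I know are those of [4].

* **(K1)** [4, Lemmas 1.11 and 3.4] $T_q(\lambda)=\limsup_j\frac1j\log\Lambda_q(\lambda[j])$ and $L(\lambda)=\limsup_j\frac1j\log|\lambda[j]|$. In particular $0\le T\le L/2$.
* **(K2)** [4, Theorem 1.1 and Lemma 3.9] $\lambda$ is hypercontractive if and only if $T(\lambda)=0$. If $\gamma(\lambda)=0$, this is equivalent to $(\mathrm E_{1/2})$, and $T_{2k}=e_{k,1/2}$ for each fixed $k$.
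* **(K3)** [4, Lemma 3.8] $K_k(A)\le\Lambda_{2k}(A)\le C\sqrt{\log(|A|+2)}\,K_k(A)$ for finite $A\subset\mathbb R$.

A version of (K3) with $\log|A|$ appears in [6], where the sharp power of the logarithm is left undetermined.

### New results

**Theorem 1.** *Let $\lambda$ be a frequency.*

*(a) Suppose $L(\lambda)<\infty$. Then*
$$T(\lambda)=\frac1{2\delta}\sup_k e_{k,\delta}(\lambda)\qquad\text{for every }0<\delta\le\tfrac12,\tag{1}$$
*and some subfrequency $\mu\subset\lambda$ satisfies $T(\lambda)=T(\mu)=L(\mu)/2$. Hence the following are equivalent:*

1. *$\lambda$ is hypercontractive;*
2. *$(\mathrm E_\delta)$ holds for some $\delta>0$;*
3. *no subfrequency $\mu$ satisfies $T(\mu)=L(\mu)/2>0$.*

*(b) Suppose only $\gamma(\lambda)=0$. Then $\lambda$ is hypercontractive if and only if $(\mathrm E_\delta)$ holds for some $\delta>0$ and, for each $k$, there is $R_k$ such that $E_k(B)\le e^{o(j)}|B|^k$ for those $B\subset\lambda[j]$ with $|B|>e^{R_kj}$.*

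*(c) For every frequency, the conditions $(\mathrm E_\delta)$, $0<\delta<\frac12$, are all equivalent.*

The range of $\delta$ is optimal, since the condition with $\delta=0$ always holds. Linearly independent frequencies are known to be hypercontractive. Theorem 1 shows that much less is needed.

**Corollary 2.** *Suppose $L(\lambda)<\infty$ and, for some $c>0$, every $B\subset\lambda[j]$ spans a $\mathbb Q$-vector space of dimension at least $e^{-o(j)}|B|^c$. Then $\lambda$ is hypercontractive.*

Both results come from an inverse theorem.

**Theorem 3.** *For all $k\ge1$, $0<\delta\le\frac12$ and $\varepsilon>0$ there are $N$ and $C$ such that every nonempty finite subset $A$ of an abelian group satisfies*
$$\Lambda_{2k}(A)\le C|A|^\varepsilon K_{N,\delta}(A)^{1/2\delta}.$$

For example, let $c,\eta>0$. A large set with $E_2(A)\ge|A|^{2+c}$ has a subset $B$ with $|B|\ge|A|^{c/2-\eta}$ and $E_N(B)\ge|B|^{(2-\eta)N}$, where $N=N(c,\eta)$.

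The last theorem shows that the exponent $\frac12$ in (K3) is sharp. It also shows that $\gamma=0$ is the weakest condition on the numbers $|\lambda[j]|$ under which the fixed-$k$ statement in (K2) holds.

**Theorem 4.** *Fix $k\ge2$.*

*(a) For every large $m$ there is $A\subset\mathbb N$ with $|A|=m$, $K_k(A)\le C_k$ and*
$$\Lambda_{2k}(A)\ge c_k\frac{\sqrt{\log m}}{(\log\log m)^{3/2}}.$$

*(b) For every frequency $\lambda$ there is a frequency $\lambda'$ with $|\lambda'[j]|=|\lambda[j]|$ and $K_k(\lambda'[j])\le C_k$ for all $j$, but $T_{2k}(\lambda')=\gamma(\lambda)/2$.*

*(c) There is a set of integers that is not a $\Lambda(2k)$ set, although all its finite subsets satisfy $E_k(B)\le C_k|B|^k$.*

Two questions are not settled here. One is whether $(\mathrm E_{1/2})$, which involves all $k$ at once, implies hypercontractivity when $\gamma(\lambda)>0$. The other is whether (1) holds when $L(\lambda)=\infty$.

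## 2. Proof of Theorem 3

We study a random solution of a long additive equation. Pigeonholing over successive moments is familiar from work on additive smoothing [1, 9]. Conditionally independent copies are used as in [11]. The letter $H$ denotes Shannon entropy.

The first lemma is the easy half of the duality between entropy and Brascamp–Lieb inequalities [5].

**Lemma 5.** *Suppose $\|\hat g\|_p\le e^G\|g\|_{1/\alpha}$ for all $g$ supported on $A$. Let $m\le p$, and let $X_1,\dots,X_m$ be $A$-valued random variables such that a fixed signed sum $\sum\pm X_i$ is constant. Then*
$$H(X_1,\dots,X_m)\le\alpha\sum_iH(X_i)+mG.$$

*Proof.* Let $P$ be the joint law, let $P_i$ be its marginals, and put $g_i=P_i^\alpha$. Then $\|g_i\|_{1/\alpha}=1$. If $c$ is the constant, Jensen's and Hölder's inequalities give
$$H(X)-\alpha\sum_i H(X_i)=\mathbb E\log\frac{\prod g_i(X_i)}{P(X)}\le\log\sum_{\sum\pm x_i=c}\prod_i g_i(x_i)\le\log\int\prod_i|\hat g_i|\le mG.\qquad\square$$

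Put $\ell=\log|A|$ and $F_n=\log\Lambda_{2n}(A)$. The sequence $F_n$ is nondecreasing and lies in $[0,\ell/2]$. Define $G\ge0$ by $e^G=(1+\ell)K_{N,\delta}(A)$, with $N$ chosen below. We claim that
$$\|\hat g\|_{2N}\le e^G\|g\|_{1/(1-\delta)}\qquad(\operatorname{supp}g\subset A).\tag{2}$$
Replacing $g$ by $|g|$ does not decrease even moments of $\hat g$. So assume that $g\ge0$ has norm $1$, with values $g_1\ge g_2\ge\cdots$. Then $g_i\le i^{\delta-1}$. Decomposing $g$ into indicators of level sets gives
$$\|\hat g\|_{2N}\le K_{N,\delta}\sum_i(g_i-g_{i+1})i^{1-\delta}\le K_{N,\delta}\sum_ig_ii^{-\delta}\le e^G.$$

**Step 1: choosing a moment.** Choose integers $a\ge1$ and then $J$ with $e^{-\delta a/2}+2^{a+1}/J\le\varepsilon$. Set $N=2^{a+J}k$. By pigeonholing, there is $m=2^ik$ with $0\le i<J$ such that $n=2^am$ satisfies
$$F_{2n}-F_n\le\ell/(2J).\tag{3}$$

Let $g\ge0$ attain $\Lambda_{2n}(A)$, with $\|g\|_2=1$. Let $X=(X_1,\dots,X_{2n})$ be a random solution of
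$$x_1+\dots+x_n=x_{n+1}+\dots+x_{2n},$$
chosen with probability $e^{-2nF_n}\prod g(x_i)$. All the $X_i$ have the same law, and the law of $X$ is invariant under permutations of the first $n$ coordinates. Put $\eta=H(X_1)$. Gibbs' inequality gives $-\mathbb E\log g(X_1)^2\ge\eta$, so
$$H(X)\ge2nF_n+n\eta.\tag{4}$$
For $0\le i\le n$ define
$$h(i)=H(X_1,\dots,X_i\mid X_{i+1},\dots,X_{2n}).$$

**Step 2: a lower bound for $h(m)$.** Let $Y=(X_{m+1},\dots,X_{2n})$ and $S=X_1+\dots+X_m$. Then $S$ is a signed sum of the coordinates of $Y$, so
$$h(m)\le H(X_1,\dots,X_m\mid S)\le m\eta-H(S).\tag{5}$$
Let $Y'$ be a conditionally independent copy of $Y$ given $S$. A signed sum of the $4n-2m$ coordinates of $(Y,Y')$ vanishes. Lemma 5, with $\alpha=\frac12$ and $p=4n$, gives
$$2H(Y)-H(S)=H(Y,Y')\le(2n-m)\eta+(4n-2m)F_{2n}.$$
Since $H(Y)=H(X)-h(m)$, inequalities (4) and (5) show that the left side is at least $4nF_n+(2n-m)\eta-h(m)$. The terms in $\eta$ cancel. Using (3), we obtain
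$$\frac{h(m)}m\ge2F_{2n}-\frac{4n}m(F_{2n}-F_n)\ge2F_k-\frac{2^{a+1}}J\ell.\tag{6}$$

**Step 3: an upper bound for $h(m)$.** By the chain rule and symmetry,
$$h(i)-h(i-1)=H(X_t\mid X_{i+1},\dots,X_{2n})\qquad(1\le t\le i\le n).$$
Taking $t=1$ shows that these increments are nondecreasing in $i$. Hence $v(i)=h(i)/i-G/\delta$ is nondecreasing. Also $v(n)\le\ell$.

Given $X_{i+1},\dots,X_{2n}$, the sum $X_1+\dots+X_i$ is constant. Apply Lemma 5 and (2) to each conditional law, and average:
$$h(i)\le(1-\delta)\,i\,\big(h(i)-h(i-1)\big)+iG.$$
For $i\ge2$ this reads
$$\delta v(i)\le(1-\delta)(i-1)\big(v(i)-v(i-1)\big)\le i\big(v(i)-v(i-1)\big).$$
Thus $v(i-1)\le(1-\delta/i)v(i)$. Since $\sum_{m<i\le n}1/i\ge a/2$, we get
$$h(m)/m\le G/\delta+e^{-\delta a/2}\ell.$$

Together with (6), this gives $2F_k\le G/\delta+\varepsilon\ell$. That is,
$$\Lambda_{2k}(A)\le|A|^{\varepsilon/2}\big((1+\log|A|)K_{N,\delta}(A)\big)^{1/2\delta}.$$
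Absorbing the logarithm proves Theorem 3. $\square$

## 3. Proofs of Theorem 1 and Corollary 2

**Part (a).** Since $\|\widehat{1_B}\|_{2k}\le|B|$, we have $K_{k,\delta}\le K_k^{2\delta}\le\Lambda_{2k}^{2\delta}$. By (K1), $e_{k,\delta}\le2\delta T$. Conversely, Theorem 3 and (K1) give
$$T_{2k}\le\varepsilon L+\frac1{2\delta}\sup_Ne_{N,\delta}$$
for all $k$ and $\varepsilon$. This proves (1).

If $T=T(\lambda)$ is zero, take any subfrequency $\mu$ with at most one point in each $[j,j+1)$. Otherwise let $\varepsilon>0$. By (1) with $\delta=\frac14$ and by (K1), there is $k$ such that, for infinitely many $j$, some nonempty $B\subset\lambda[j]$ satisfies
$$|B|^{3/4}e^{(T-\varepsilon)j/2}\le\|\widehat{1_B}\|_{2k}\le\min\big(|B|,\ |B|^{1/2}e^{(T+\varepsilon)j}\big).$$
It follows that
$$e^{(2T-2\varepsilon)j}\le\|\widehat{1_B}\|_{2k}\le|B|\le e^{(2T+6\varepsilon)j}.$$
Split $B$ into at most $2e^{6\varepsilon j}$ pieces of size at most $\lceil e^{2Tj}\rceil$. One piece $B'$ has $\|\widehat{1_{B'}}\|_{2k}\ge\frac12e^{(2T-8\varepsilon)j}$.

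Do this for $\varepsilon=1,\frac12,\frac13,\dots$, using pairwise disjoint infinite sets of indices $j$. Let $\mu$ be the union of the sets $B'$. Then $L(\mu)\le2T$ and $T(\mu)\ge T$. Since $T(\mu)\le L(\mu)/2$, both are equalities. The three equivalences follow from (K2).

**Parts (b) and (c).** Assume $(\mathrm E_\delta)$. Theorem 3, applied to $B\subset\lambda[j]$, gives
$$\|\widehat{1_B}\|_{2k}\le e^{o(j)}|B|^{1/2+\varepsilon}$$
for every $k$ and $\varepsilon$. This proves (c). Since $\varepsilon$ is arbitrary, it also gives $E_k(B)\le e^{o(j)}|B|^k$ for $|B|\le e^{R_kj}$. So the hypothesis in (b) is equivalent to $(\mathrm E_{1/2})$, and (K2) applies. $\square$

**Corollary 2.** We may assume $c<1$. Repeatedly remove a maximal linearly independent subset from $B\subset\lambda[j]$. Summing over the dyadic sizes of the remainder shows that this partitions $B$ into $t\le e^{o(j)}|B|^{1-c}$ independent sets. Each such set $I$ has $E_k(I)\le k!\,|I|^k$. Hence $\|\widehat{1_B}\|_{2k}\le C_k\sqrt{t|B|}$, which is $(\mathrm E_{c/2})$. $\square$

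## 4. A weighted counterexample

From now on $q=2k\ge4$ is fixed, and implied constants depend only on $k$.

On a finite abelian group $Z$, write $\mathbb E$ for the uniform average, and put $\hat g(\chi)=\mathbb E\,g\bar\chi$ and $\|g\|_U=\|\hat g\|_{\ell^q}$. Let $\nu_0$ be the uniform measure on the solutions in $Z^q$ of $x_1+\dots+x_k=x_{k+1}+\dots+x_q$. Then
$$\|g\|_U^q=\int g(x_1)\cdots g(x_k)\overline{g(x_{k+1})\cdots g(x_q)}\,d\nu_0.$$

**Proposition 6.** *For every large $n$ there are a cyclic group $Z$ of order $Q$, with $n\le\log Q\lesssim n\log n$, and functions $w:Z\to[1/Q,Q]$ and $h>0$, such that*
$$\|1_Bw\|_U\le(\mathbb E\,1_Bw)^{1/2}\quad\text{for all }B\subset Z,\qquad \|hw\|_U\ge\frac{\sqrt n}{\log n}(\mathbb E\,h^2w)^{1/2}.\tag{7}$$

We use two standard facts. First, for $r\le q$, norms of operators $L^r\to L^q$ multiply under tensor products, by Minkowski's inequality.

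Second, let $\mathcal E:L^2(\mu)\to\ell^q$ be linear, let $Y$ be a real function, and let $I$ be an interval of length $\sigma$. Then
$$\|\mathcal E1_{\{Y\in I\}}\|_{2\to q}^2\lesssim\sigma\int_{|t|\le1/\sigma}\|\mathcal Ee^{itY}\mathcal E^*\|_{q'\to q}\,dt.\tag{8}$$
This is the Tomas–Stein argument [10]. The left side equals $\sup_{\|\phi\|_{q'}=1}\int1_I(Y)|\mathcal E^*\phi|^2d\mu$. Now majorize $1_I(y)$ by the Fejér kernel $2\sigma\int(1-\sigma|t|)_+e^{it(y-y_0)}dt$, where $y_0\in I$.

### 4.1 A perturbation of the Hausdorff–Young inequality

Let $f>0$ on $Z$ satisfy $\|f\|_U=1$, and define $h$ by $\hat h=|\hat f|^{q-2}\hat f$. Every marginal of the probability measure $d\nu=\prod f(x_i)\,d\nu_0$ is the measure $\mu$ with density $fh$. Put $\mathcal Eg=\widehat{gf}$. Let $\Delta(g)$ be the $L^2(\mu)$-distance from $g$ to the set of unimodular multiples of characters.

**Lemma 7.** *If $\|f-1\|_\infty$ is small enough in terms of $k$, then:*

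*(i) $\|\mathcal Eg\|_q\le\|g\|_{L^{3/2}(\mu)}$;*

*(ii) if $\|g\|_{L^2(\mu)}=1$ and $\|\mathcal Eg\|_q\ge1-\eta$, then $\Delta(g)\lesssim\sqrt\eta$;*

*(iii) if $|v|=1$, then $\|\mathcal Ev\mathcal E^*\|_{q'\to q}\le1-c\,\Delta(v)^2$, with $c=c(k)>0$.*

*Proof.* (i) Let $\psi(F,u)=F\log(F/u)-F+u\ge0$. For a function $F\ge0$, let $D(F)$ be the infimum of $\int\psi(F,u)\,d\nu$ over constants $u>0$. Let $D_i(F)$ be the infimum over positive functions $u$ of $x_i$. Thus
$$D(F)=\operatorname{Ent}_\nu F,\qquad D_i(F)=\operatorname{Ent}_\nu F-\operatorname{Ent}_\nu\mathbb E_\nu[F\mid x_i].$$
By the duality of [5], the inequality $\int\prod g_i(x_i)\,d\nu\le\prod\|g_i\|_{L^r(\mu)}$ for all $g_i\ge0$ is equivalent to $\sum_i\operatorname{Ent}_\nu\mathbb E_\nu[F\mid x_i]\le r\operatorname{Ent}_\nu F$ for all $F\ge0$. The latter says
$$(q-r)D(F)\le\sum_iD_i(F).$$
For $\nu_0$ this holds with $r=\frac43$, by Hölder and Hausdorff–Young.

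We now perturb, following Holley and Stroock [8]. If $d\nu/d\nu_0\in[\kappa^{-1},\kappa]$, then $D$ and $D_i$ change by a factor of at most $\kappa$, because $\psi\ge0$. So the inequality holds for $\nu$ with $r=\frac32$, provided $\kappa^2\le(q-\frac43)/(q-\frac32)$.

(ii) We may assume $\eta<1$. By (i) and Hölder, $1-\eta\le\|g\|_{3/2}\le\|g\|_1^{1/3}$. Hence $\||g|-1\|_2^2\le6\eta$, and $\mu(|g|<\frac12)\le24\eta$.

Write $g=|g|u$ with $|u|=1$, and put $W=u(x_1)\cdots u(x_k)\overline{u(x_{k+1})\cdots u(x_q)}$. Then
$$\int\prod_i|g(x_i)|\,(1-\operatorname{Re}W)\,d\nu\le1-(1-\eta)^q\le q\eta.$$
Outside a set of $\nu$-measure at most $24q\eta$, the product is at least $2^{-q}$. Therefore
$$1-\|u\|_U^q=\int(1-\operatorname{Re}W)\,d\nu_0\lesssim\eta.$$
By Parseval, $\max|\hat u|\ge\|u\|_U^q\ge1-O(\eta)$. Thus $\Delta(u)\lesssim\sqrt\eta$, and the same follows for $g$.

(iii) Let the norm be $1-\eta$. By (i), $\eta\ge0$, and we may assume $\eta<1$. Choose unit vectors $\phi_1,\phi_2\in\ell^{q'}$ such that $g_i=\mathcal E^*\phi_i$ satisfy $\langle vg_1,g_2\rangle=1-\eta$. Then $1-\eta\le\|g_i\|_2\le1$ and $\|\mathcal Eg_i\|_q\ge\|g_i\|_2^2$.

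Applying (ii) to $g_i/\|g_i\|_2$ gives $\Delta(g_i)\lesssim\sqrt\eta$. Also $\|vg_1-g_2\|_2^2\le2\eta$. Hence $\Delta(v)\lesssim\sqrt\eta$. $\square$

### 4.2 A family with the same Fourier moduli

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ with normalized measure, and let $Z_p\subset\mathbb T$ be the subgroup of prime order $p\ge5$. For small $a,b>0$ and $s\in\mathbb T$, put $\zeta=(1+2a^q+2b^q)^{1/q}$ and
$$f_s(x)=\zeta^{-1}\big(1+2a\cos x+2b\cos(2x+s)\big),$$
$$h_s(x)=\zeta^{1-q}\big(1+2a^{q-1}\cos x+2b^{q-1}\cos(2x+s)\big).$$
On each $Z_p$, the pair $(f_s,h_s)$ is as in Lemma 7.

Let $\varphi(s)=\int_{\mathbb T}f_sh_s\log h_s$ and $u=1+2a^{q-1}\cos x$. As $b\to0$,
$$\zeta^q\big(\varphi(0)-\varphi(\pi)\big)=4b\int_{\mathbb T}\cos(2x)\,u\log u+O(b^3).$$
The integral equals $\frac12a^{2q-2}+O(a^{3q-3})$. Fix a small $a$, and then a small $b$, so that $\varphi$ is nonconstant. We need two estimates.

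*First,* uniformly in $s$ and $p$,
$$\Delta(h_s^{it})\gtrsim|t|\qquad(|t|\le1).\tag{9}$$
Indeed, $h_s^{it}$ is uniformly close to $1$, so it is far from every multiple of a nontrivial character. Its variance is $\gtrsim t^2\operatorname{Var}h_s\gtrsim t^2$.

*Second,* $\varphi$ is real-analytic, periodic and nonconstant. So $\mathbb T$ is a finite union of intervals, on each of which some derivative of order at least $2$ is bounded away from zero. By van der Corput's lemma [10, Ch. VIII], there is $\beta\in(0,1]$ such that all Fourier coefficients of $e^{it\varphi}$ are $O((1+|t|)^{-\beta})$.

The coefficient at $\xi\ne0$ is also $O((1+t^2)/\xi^2)$. Suppose $p\ge n^2$ and $|t|\le n$. Passing to $Z_p$ then changes each coefficient with $|\xi|<p/2$ by $O(n^{-2})$, so the first bound persists.

Let $\mathcal F$ be the Fourier transform on $Z_p$. The operator $\mathcal Fe^{it\varphi}\mathcal F^*$ is convolution with these coefficients, and it is unitary on $\ell^2$. Interpolating, and using $1-2/q\ge\frac12$, we get
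$$\|\mathcal Fe^{it\varphi}\mathcal F^*\|_{q'\to q}\lesssim(1+|t|)^{-\beta/2}\qquad(|t|\le n).\tag{10}$$

### 4.3 Proof of Proposition 6

Fix an integer $d\ge4/\beta$. Choose distinct primes $p_{\alpha i}\in[n^2,n^3]$ for $1\le\alpha\le d$ and $0\le i\le n$. Put
$$S=\prod_\alpha Z_{p_{\alpha0}},\qquad X=\prod_\alpha\prod_{i=1}^nZ_{p_{\alpha i}},\qquad Z=S\times X.$$
Then $Z$ is cyclic and $\log|Z|\asymp n\log n$. Define
$$f(s,x)=\prod_{\alpha,i}f_{s_\alpha}(x_{\alpha i}),\qquad h(s,x)=\prod_{\alpha,i}h_{s_\alpha}(x_{\alpha i}).$$
Let $\mu$ have density $fh$. Its marginal on $S$ is uniform, and its conditional measures $\mu_s$ on $X$ are product measures.

We have $\|f\|_U=1$. To see this, fix a solution of the additive equation in $S$. The phases in the Fourier coefficients cancel, so each coordinate of $X$ contributes the factor $\zeta^{-q}(1+2a^q+2b^q)=1$.

For $g$ on $Z$, write $g_s=g(s,\cdot)$ and $G(s)=\|g_sf(s,\cdot)\|_{U(X)}$. Hölder's inequality on $\hat X$ gives $\|gf\|_U\le\|G\|_{U(S)}$. Tensorizing Lemma 7(i) gives $G(s)\le\|g_s\|_{L^{3/2}(\mu_s)}$. By Hausdorff–Young on $S$,
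$$\|gf\|_U\le\|g\|_{L^{3/2}(\mu)}.\tag{11}$$

We claim that if $g$ is supported on $\{r\le\log h\le r+1\}$ for some $r$, then
$$\|gf\|_U\lesssim n^{-1/2}(\log n)^{1/4}\|g\|_{L^2(\mu)}.\tag{12}$$
For fixed $s$, apply (8) on $X$ with $Y=\log h$ and $\sigma=1$. By (9), Lemma 7(iii) and tensorization, the integrand is at most $e^{-cnt^2}$. Thus
$$G(s)\lesssim n^{-1/4}\|g_s\|_{L^2(\mu_s)}.$$

Put $\Phi(s)=\sum_\alpha\varphi(s_\alpha)$ and $\Sigma=\{s:|n\Phi(s)-r|\le C_1\sqrt{n\log n}\}$, with $C_1$ a large constant. Apply (8) to the Fourier transform on $S$, with $Y=\Phi$ and $\sigma\asymp\sqrt{(\log n)/n}$. By (10), the integrand is $O((1+|t|)^{-2})$. Hence
$$\|G1_\Sigma\|_U\lesssim\Big(\frac{\log n}n\Big)^{1/4}\|G\|_{L^2(S)}\lesssim n^{-1/2}(\log n)^{1/4}\|g\|_{L^2(\mu)}.$$

Under $\mu_s$, the function $\log h$ is a sum of $dn$ independent bounded variables. Its mean is $n\Phi(s)+O(1)$, since each Riemann sum has error $O(n^{-2})$. For $s\notin\Sigma$, Hoeffding's inequality therefore gives $\mu_s(\operatorname{supp}g_s)\le n^{-3}$. For these $s$,
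$$G(s)\le\|g_s\|_{3/2}\le n^{-1/2}\|g_s\|_2.$$
Since $\|\cdot\|_U\le\|\cdot\|_{L^2(S)}$, this proves (12).

Now put $w_0=f/h$. For nonempty $B\subset Z$, let $\omega=\mathbb E\,1_Bw_0$ and $g=1_B/h$. Then $gf=1_Bw_0$ and $\|g\|_{L^2(\mu)}^2=\omega$. Split $B$ into three parts.

* The part where $h\le\omega^{-1/2}n^{-3/2}$ has $\mu$-measure at most $n^{-3}$, because $fh=w_0h^2$. By (11) and Hölder, it contributes at most $\sqrt{\omega/n}$ to $\|gf\|_U$.
* Where $h\ge\omega^{-1/2}n^{1/2}$ we have $g\le\sqrt{\omega/n}$. By (11), this part also contributes at most $\sqrt{\omega/n}$.
* On the rest, $\log h$ lies in $O(\log n)$ unit intervals. By (12) and Cauchy–Schwarz, it contributes $O\big((\log n)^{3/4}\sqrt{\omega/n}\big)$.

So $\|1_Bw_0\|_U\le(\log n)\sqrt{\omega/n}$ for large $n$. On the other hand, $\|hw_0\|_U=1=\mathbb E\,h^2w_0$. Therefore $w=nw_0/\log^2n$ satisfies (7). Finally, $|\log w|\lesssim n$, so $1/Q\le w\le Q$ for large $n$. $\square$

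## 5. From weights to sets

We now sample integers according to $w$. It is essential that no power of $\log Q$ is lost.

**Proposition 8.** *Let $Z=\mathbb Z/Q\mathbb Z$, $w$ and $h$ be as in Proposition 6, with $n$ large. There is $A\subset\mathbb N$ with $|A|\le Q^{O(1)}$, $K_k(A)\lesssim1$ and $\Lambda_q(A)\gtrsim\sqrt n/\log n$.*

*Proof.* Put
$$R=Q^{k(k+2)},\qquad N=R^{96q^2},\qquad M=N^k,\qquad b_0=R^{8q}=N^{1/(12q)}.$$
Include each $x\in[M]=\{1,\dots,M\}$ in $A$ independently, with probability
$$p(x)=w(x\bmod Q)\,N/M\le QN/M.$$
Write $p(P)=\sum_{x\in P}p(x)$. Below, a *solution* means a solution of $x_1+\dots+x_k=x_{k+1}+\dots+x_q$.

**Step 1: a deterministic bound.** We claim that every $P\subset[M]$ satisfies
$$\|\widehat{p1_P}\|_q\le3\,p(P)^{1/2}.\tag{13}$$
Let $P_z$ be the part of $P$ in the residue class $z$. Put $\rho(z)=|P_z|Q/M\le1$ and $\alpha=1-1/q\ge\frac34$. The number of solutions with $x_i\in P_{z_i}$ is at most $\prod|P_{z_i}|^\alpha$. Summing over the residues gives $\|\widehat{p1_P}\|_q\le N^{1/2}\|w\rho^\alpha\|_U$. By (7) and Markov's inequality,
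$$\|w\rho^\alpha\|_U\le\int_0^1\big(\mathbb E\,w1_{\{\rho^\alpha>t\}}\big)^{1/2}dt\le(\mathbb E\,w\rho)^{1/2}\int_0^1t^{-2/3}dt.$$
Since $p(P)=N\,\mathbb E\,w\rho$, this is (13).

**Step 2: properties of the random set.** For $S\subset[M]$, let $r_S(x)$ count the solutions with $x_1=x$ and with $x_2,\dots,x_q$ distinct elements of $S$. With probability $1-o(1)$, the following all hold.

* **(P1)** Each $|A_z|$ is within a factor $2$ of $w(z)N/Q$. In particular $|A|\le2QN$.
* **(P2)** For $j\le k$, any signs and any $y$, at most $R$ tuples of $j$ distinct elements of $A$ have signed sum $y$.
* **(P3)** Every $B\subset A$ with $|B|\le b_0$ has a subset of size at least $|B|/3$ containing only trivial solutions, in which one side is a permutation of the other.
* **(P4)** For all $S\subset[M]$ and all $t$, the set $P=\{x\in[M]:r_S(x)\ge t\}$ satisfies $|A\cap P|\le2p(P)+3(|S|+1)\log M$.

(P1) follows from Chernoff's bound.

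For (P2) we use the disjointness argument of Erdős and Tetali [7]. The expected number of tuples is at most $(QN)^j/M\le Q^k$. With $t=Q^{k+1}$, the probability that there are $t$ pairwise disjoint tuples is at most $Q^{kt}/t!\le(e/Q)^t$. There are $O(M)$ equations, so with high probability this never happens.

A maximal disjoint family then covers fewer than $kt$ points, and every tuple contains one of them. Fixing that point and its position, and inducting on $j$, gives at most $(k^2t)^j\le R$ tuples.

For (P3), let $|B|=b$. Each solution in $B$ defines a linear relation among its elements, that is, a vector in $\mathbb Z^b$. There are at most $b^q$ possible vectors. The expected number of $b$-element subsets of $A$ whose relations have rank at least $2b/3$ is therefore at most
$$b^{qb}M^{b/3}(QN/M)^b\le N^{-b/6}\qquad(1\le b\le b_0).$$
These bounds sum to $o(1)$. If the rank is less than $2b/3$, choose fewer than $2b/3$ coordinates onto which the span of the relations projects injectively. Deleting those elements leaves only trivial solutions.

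For (P4), the exponential Markov inequality gives $\mathbb P(|A\cap P|>2p(P)+u)\le e^{-u}$. There are at most $M^s(M+1)$ pairs $(S,P)$ with $|S|=s$, so a union bound suffices.

Fix $A$ satisfying (P1)–(P4).

**Step 3: the lower bound.** Put $g(x)=h(x\bmod Q)1_A(x)$. By (P1), $\|g\|_2^2\le2N\,\mathbb E\,h^2w$, and the sum of $g$ over the class $z$ is at least $h(z)w(z)N/(2Q)$. The convolution $g^{*k}$ is supported in $[kM]$. Cauchy–Schwarz in each residue class gives
$$\|\hat g\|_q^q=\|g^{*k}\|_2^2\ge\frac Q{kM}\Big(\frac N{2Q}\Big)^qQ^{q-1}\|hw\|_U^q\gtrsim N^k\|hw\|_U^q.$$
By (7), $\Lambda_q(A)\gtrsim\sqrt n/\log n$.

**Step 4: the energy bound.** Let $B\subset A$, and put $b=|B|$ and $E=E_k(B)$. If $b\le b_0$, repeated use of (P3) gives
$$E^{1/q}\lesssim\sum_{i\ge0}\big((2/3)^ib\big)^{1/2}\lesssim b^{1/2}.$$

Suppose $b>b_0$, and write $r=r_B$. By (P2), $r\le Rb^{k-1}$. Since also $b\le2QN$,
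$$\sum_{x\in B}r(x)\le Rb^k,\qquad\sum_{x\in[M]}p(x)r(x)\le\frac{QN}Mb^{q-1}\le Rb^k.\tag{14}$$
Put $P_\tau=\{x\in[M]:r(x)\ge\tau\}$. Hölder's inequality and (13) give
$$\tau\,p(P_\tau)\le\sum_{x\in P_\tau}p(x)r(x)\le3\,p(P_\tau)^{1/2}E^{1-1/q}.$$
Hence
$$p(P_\tau)\le9E^{2-2/q}\tau^{-2}.\tag{15}$$

To transfer this bound to $A$, we approximate $r$ using a small sample. Let $S\subset B$ contain each element independently with probability $\theta=b^{-1/(4q)}\le R^{-2}$. Then $\tilde r=\theta^{1-q}r_S$ has mean $r$.

A tuple $(x_2,\dots,x_q)$ counted by $r(x)$ meets at most $q^2Rb^{k-2}$ such tuples. Indeed, fix the shared element and its position, choose $k-2$ more entries freely, and apply (P2) to the remaining $k$. Therefore
$$\operatorname{Var}\tilde r(x)\le q^2Rb^{k-2}\theta^{-q}r(x).$$

Fix $\tau\ge b^{k-1}$, and let $D=\{x\in[M]:|\tilde r(x)-r(x)|\ge\tau\}$. Chebyshev's inequality gives $\mathbb P(x\in D)\le q^2Rb^{1/4-k}r(x)$. By (14), both $|B\cap D|$ and $p(D)$ have expectation at most $q^2R^2b^{1/4}$. Applying (P4) to $\{\tilde r\ge2\tau\}$ gives
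$$|B\cap P_{3\tau}|\le|B\cap D|+2p(P_\tau)+2p(D)+3(|S|+1)\log M.$$
Take expectations over $S$. Since $b>R^{8q}$, $\theta\le R^{-2}$ and $\log M\lesssim\log R$, we obtain
$$|B\cap P_{3\tau}|\le2p(P_\tau)+b/R\qquad(\tau\ge b^{k-1}).$$

Integrate over $0\le\tau\le Rb^{k-1}$, using (15), and using the trivial bound $b$ when $\tau<b^{k-1}$:
$$\sum_{x\in B}r(x)\le6b^k+3\int_0^\infty\min\big(b,\,18E^{2-2/q}\tau^{-2}\big)\,d\tau\lesssim b^k+b^{1/2}E^{1-1/q}.$$
The solutions not counted on the left have two equal entries. Their number is at most $q^2b\,\|\widehat{1_B}\|_{q-2}^{q-2}\le q^2bE^{1-2/q}$. So $y=E^{1/q}b^{-1/2}$ satisfies
$$y^q\lesssim1+y^{q-1}+y^{q-2},$$
and hence $y\lesssim1$. $\square$

## 6. Proof of Theorem 4

**(a)** Apply Proposition 8 with $n=\lfloor c\log m/\log\log m\rfloor$, where $c$ is small enough that $|A|\le m$. Add powers of $k+1$ until the set has $m$ elements. These powers admit only trivial solutions among themselves, so $K_k$ stays bounded by the triangle inequality. Adding points does not decrease $\Lambda_{2k}$.

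**(b)** Put $m_j=|\lambda[j]|$. Comparing $n$ with the partial sums of the $m_j$ shows that
$$\gamma(\lambda)=\limsup_j\tfrac1j\log\log(m_j+3).$$
Whenever $m_j$ is large enough for (a), replace $\lambda[j]$ by an affine copy, inside $[j,j+1)$, of the set from (a) with $m=m_j$. Call the resulting frequency $\lambda'$. Then $K_k(\lambda'[j])\lesssim1$. By (a) and (K3),
$$\log\Lambda_{2k}(\lambda'[j])=\big(\tfrac12+o(1)\big)\log\log m_j\qquad\text{as }m_j\to\infty.$$
Now (K1) gives $T_{2k}(\lambda')=\gamma(\lambda)/2$.

**(c)** Translate the sets from (a) into distinct dyadic blocks, and take their union. It is not a $\Lambda(2k)$ set. If a finite subset $B$ has pieces $B_i$ in these blocks, the Littlewood–Paley and Minkowski inequalities give
$$\|\widehat{1_B}\|_q^2\lesssim\sum_i\|\widehat{1_{B_i}}\|_q^2\lesssim|B|.\qquad\square$$
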